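\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{\mathbb R}^n}
\def\bv{{\mathbf v}}
\def\cw{{\mathcal W}}
\def\cp{{\mathcal P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Korn inequality on quasihyperbolic domains:\\ the borderline case and loss of integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract.} We prove the weighted Korn and Poincar\'e inequalities at the borderline exponent on domains with a quasihyperbolic boundary condition, as conjectured by Jiang and Kauranen. We then treat the $(q,p)$-inequalities with $q<p$ and reduce them, up to a critical line, to an integrability problem for the quasihyperbolic metric. We solve that problem in an explicit range, by showing that quasihyperbolic balls in any domain of $\rn$ have exponential growth rate at most $n-1$. For example, when $1/2\le\beta<1$, the unweighted $(q,p)$-Korn inequality holds on all plane domains with the $\beta$-quasihyperbolic boundary condition exactly when $q<\beta p$.
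\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain and $\rho(x):=\dist(x,\partial\Omega)$. For a vector field $\bv$ we write $D\bv$ for its gradient and $\epsilon(\bv):=\frac12(D\bv+D\bv^T)$. Given $p,q\in[1,\infty)$ and $a,b\in\rr$, we consider the Korn inequality
$$\|D\bv\|_{L^q(\Omega,\rho^a)}\le C\left\{\|\epsilon(\bv)\|_{L^p(\Omega,\rho^{b-p})}+\|\bv\|_{L^q(\Omega,\rho^a)}\right\}\leqno(K)$$
and the Poincar\'e inequality
$$\|u-u_{\Omega,a}\|_{L^q(\Omega,\rho^a)}\le C\|\nabla u\|_{L^p(\Omega,\rho^b)}.\leqno(P)$$
Here the norm of $L^q(\Omega,\rho^a)$ and the mean $u_{\Omega,a}$ are taken with respect to $\rho^a\,dx$, and $u,\bv$ range over the elements of $W^{1,p}_{\rm loc}(\Omega)$ for which the right-hand side is finite. The classical Korn inequality is the case $q=p=b>1$, $a=0$.

The classical inequality was studied by Friedrichs \cite{f47} on piecewise smooth domains. Acosta, Dur\'an and Muschietti \cite{adm06} extended it to John domains, and Jiang and Kauranen \cite{jk17} showed that the John condition is necessary under a separation property. On rougher domains one has to pay with a weight or with integrability. For weighted results on H\"older domains see \cite{adl06,lo21}.

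This paper concerns domains with a $\beta$-quasihyperbolic boundary condition ($\beta$-QHBC), whose definition is recalled in Section 2. Put
$$\alpha:=\frac{2\beta}{1+\beta},\qquad N:=n+a,\qquad \delta:=n+b-p.$$
Unweighted Poincar\'e inequalities on such domains are due to Smith and Stegenga \cite{ss90}, Koskela, Onninen and Tyson \cite{kot02}, and Jiang and Kauranen \cite{jk13}. In \cite[Theorems 3.3 and 3.4]{jk15}, Jiang and Kauranen proved $(P)$ for $p\le q$ up to the Sobolev exponent, and $(K)$ for $q=p>1$, provided that $a\ge0$ and
$$\alpha N/q>\delta/p.$$
They conjectured that both inequalities remain true in the case of equality. Theorem \ref{t3.1} proves this conjecture and also admits some negative $a$. As far as we know, the borderline result is new even for $a=b=0$.

For $q<p$, Hurri-Syrj\"anen, Marola and V\"ah\"akangas \cite{hmv15} proved $(P)$ with $a=b=0$ under the condition
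\begin{equation}\label{hmv}
\frac Nq-\frac\delta{\alpha p}>\lambda\Big(\frac1q-\frac1p\Big),
\end{equation}
where $\lambda\in[n-1,n)$ bounds the upper Minkowski dimension of $\partial\Omega$. Theorem \ref{t3.2} shows that the dimension plays no role when $q\delta\ge2(n-1)(p-q)$. In that range, for $a\ge0$ and $b>-1$, condition \eqref{hmv} with $\lambda=n-1$ is necessary and sufficient for $(P)$, and for $(K)$, to hold on all $\beta$-QHBC domains. In particular we find the exact loss of integrability in the unweighted Korn inequality for $\beta\ge1-1/n$; see Corollary \ref{c3.1}. The main tool is Theorem \ref{t2.1}, a sharp integrability estimate for the quasihyperbolic metric of an arbitrary domain.

For the remaining $q<p$ we identify the threshold in terms of an integrability exponent $s_\beta(\theta)$. We do not compute $s_\beta(\theta)$ for $\theta<n-1$, and there we do not decide the case of equality. Our counterexamples need $b>-1$. This is no restriction in the plane, while in higher dimensions some lower bound on $b$ is unavoidable; see Remark \ref{r4.1}.

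Section 2 contains two estimates for the quasihyperbolic metric. The Korn and Poincar\'e inequalities are derived from them in Section 3, and the examples showing sharpness are built in Section 4.

The letters $c,C$ stand for positive constants that may change at each occurrence. From Section 3 on they may depend on the exponents and on the domain. We write $A\sim B$ if $cB\le A\le CB$, and $\ell(Q)$, $x_Q$ for the side length and the center of a cube $Q$.

\section{Integrability of the quasihyperbolic metric}

Let $\Omega$ be a proper subdomain of $\rn$. The quasihyperbolic length of a curve $\gamma\subset\Omega$ is $\int_\gamma\rho^{-1}\,ds$, and $k=k_\Omega$ denotes the resulting distance. Any two points are joined by a geodesic, and
\begin{equation}\label{basic}
k(x,y)\ge\Big|\log\frac{\rho(x)}{\rho(y)}\Big|,\qquad k(x,y)\ge\log\Big(1+\frac{|x-y|}{\rho(y)}\Big);
\end{equation}
see \cite{go79}. We fix $x_0\in\Omega$, scale so that $\rho(x_0)=1$, and put
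$$t(x):=k(x,x_0),\qquad \psi:=t+\log\rho,\qquad \omega:=t-\log\rho.$$
By \eqref{basic}, $\psi$ and $\omega$ are nonnegative, and they are nondecreasing along every geodesic issuing from $x_0$.

For $0<\beta\le1$, we call $\Omega$ a $\beta$-QHBC domain if
\begin{equation}\label{qhbc}
t(x)\le\frac1\beta\log\frac1{\rho(x)}+C_0\qquad\text{for all }x\in\Omega
\end{equation}
with some constant $C_0$. Then $\rho$ is bounded. For $\theta\ge0$ define
$$I_\Omega(\theta,s):=\int_\Omega e^{-\theta t}\rho^{-s}\,dx,$$
$$s_\beta(\theta):=\sup\{s:\ I_\Omega(\theta,s)<\infty\text{ for every $\beta$-QHBC domain }\Omega\subset\rn\}.$$
For the unit ball, $I_\Omega(\theta,s)$ is finite exactly when $s<\theta+1$. Hence $s_\beta(\theta)\le\theta+1$. By H\"older's inequality, $s_\beta$ is concave.

\subsection{A sharp global estimate}

\begin{thm}\label{t2.1}
Let $\Omega$ be any proper subdomain of $\rn$, with $\rho(x_0)=1$. If $n<s<\theta+1$, then $I_\Omega(\theta,s)\le C(n,\theta,s)$.
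\end{thm}

\begin{rem}\rm
Since $\rho\le e^t$, it follows that $\int_{\{t\le T\}}\rho^{-n}\,dx\le C(n,\theta)e^{\theta T}$ for every $\theta>n-1$. The unit ball shows that $n-1$ cannot be lowered. For growth estimates in special classes of domains see \cite{zksv}.
\end{rem}

We use an upper envelope of paraboloids, similar to the one behind the Kulkarni--Pinkall metric \cite{kp94}. The area of its level sets is controlled much as in the inverse mean curvature flow \cite{hi01}.

\begin{proof}[Proof of Theorem \ref{t2.1}]
Let $\kappa:=\theta+1-s>0$ and $\tau:=\theta/\kappa$. Then $\kappa(\tau-1)=s-1>n-1$, and in particular $\tau>1$. For $x,z\in\Omega$ set
$$f_z(x):=e^{-\tau\psi(z)}\,\frac{\rho(z)^2-|x-z|^2}{2\rho(z)},\qquad u(x):=\sup_{z\in\Omega}f_z(x).$$
The choice $z=x$ gives $2u\ge e^{-\tau\psi}\rho$, that is,
\begin{equation}\label{lower}
e^{-\theta t}\rho^{-s}\le(2u)^\kappa/\rho .
\end{equation}

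{\it Step 1: regularity of $u$.} Suppose that $f_z(x)\ge\lambda>0$. As $\log\rho\le\psi/2$, we have
$$\lambda\le\rho(z)-|x-z|\le\rho(x),\qquad 2\lambda\le e^{-\tau\psi(z)}\rho(z)\le e^{-(\tau-1/2)\psi(z)}.$$
Thus $u\le1/2$, and $t(z)=\psi(z)-\log\rho(z)$ is bounded in terms of $\lambda$. So $z$ and $x$ stay in a compact subset of $\Omega$ that depends only on $\lambda$.

Consequently the supremum is attained, the sets $\{u>\lambda\}$ are relatively compact in $\Omega$, and locally $u$ is a supremum of paraboloids with uniformly bounded Hessians. Hence $u$ is locally semiconvex. By Alexandrov's theorem \cite[Section 6.4]{eg92}, $u$ is twice differentiable almost everywhere, and its pointwise Hessian is the density of its distributional Hessian.

{\it Step 2: location of the maximizer.} Let $E:=\{u=f_{x_0}\}\subset B(x_0,1)$. Take $x\in\Omega\setminus E$ and a maximizer $z\ne x_0$, and put $\xi:=|x-z|/\rho(z)<1$. We claim that
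\begin{equation}\label{xi}
\xi\ge\frac{2\tau-1}{2\tau+1}.
\end{equation}
Let $z_\eta$ be the point at Euclidean arclength $\eta\rho(z)$ from $z$ on a geodesic from $z$ to $x_0$. Then $t(z_\eta)=t(z)-\eta+o(\eta)$ and $|x-z_\eta|\le(\xi+\eta)\rho(z)$. Along a suitable sequence $\eta\to0$ we also have $\rho(z_\eta)=(1+\sigma\eta+o(\eta))\rho(z)$ with some $\sigma\in[-1,1]$. Now
$$\log(2f_z(x))=-\tau t(z)-(\tau+1)\log\rho(z)+\log(\rho(z)^2-|x-z|^2),$$
so the inequality $f_{z_\eta}(x)\le f_z(x)$ yields
$$\tau-(\tau+1)\sigma+\frac{2(\sigma-\xi)}{1-\xi^2}\le0.$$
The left side is affine in $\sigma$, and at $\sigma=1$ it equals $\frac2{1+\xi}-1>0$. Therefore it is nonpositive at $\sigma=-1$. This says that $2\tau+1\le2/(1-\xi)$, which is \eqref{xi}.

Suppose in addition that $u$ is twice differentiable at $x$. Since $f_z$ touches $u$ from below at $x$,
$$\frac{|\nabla u|}u=\frac{2\xi}{\rho(z)(1-\xi^2)},\qquad \nabla^2u\ge-\frac{|\nabla u|}{|x-z|}\,{\rm Id}=-\frac{1-\xi^2}{2\xi^2}\,\frac{|\nabla u|^2}u\,{\rm Id}.$$
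By \eqref{xi}, $\xi\ge\frac13$ and $\frac{1-\xi^2}{2\xi^2}\le\frac{4\tau}{(2\tau-1)^2}\le\frac1{\tau-1}$. Also $\rho(z)(1-\xi)\le\rho(x)$. Hence
\begin{equation}\label{grad}
|\nabla u|\ge\frac u{3\rho}\qquad\text{a.e. in }\Omega\setminus E.
\end{equation}
On $E$ we use the maximizer $x_0$ instead. Altogether, almost everywhere in $\Omega$,
\begin{equation}\label{hess}
\nabla u\ne0,\qquad\nabla^2u\ge-h|\nabla u|\,{\rm Id},\qquad h:=\frac{|\nabla u|}{(\tau-1)u}+\frac{\chi_E}{|x-x_0|}\in L^1_{\rm loc}(\Omega).
\end{equation}

{\it Step 3: integration by parts.} Let $\varphi\ge0$ be Lipschitz with compact support in $\Omega$. Let $\Phi(y):=(|y|^2+\eta^2)^{1/2}$ with $\eta>0$, and let $u_j$ be mollifications of $u$. Then
$$-\int\nabla\varphi\cdot\nabla\Phi(\nabla u_j)\,dx=\int\varphi\,\tr\big(\nabla^2\Phi(\nabla u_j)\nabla^2u_j\big)\,dx.$$
The integrands on the right are uniformly bounded from below, by semiconvexity and $0\le\nabla^2\Phi\le\eta^{-1}{\rm Id}$. Moreover $\nabla u_j\to\nabla u$ and $\nabla^2u_j\to\nabla^2u$ almost everywhere. Fatou's lemma and \eqref{hess} give
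$$\int\nabla\varphi\cdot\nabla\Phi(\nabla u)\,dx\le\int\varphi\,h\,|\nabla u|\tr\nabla^2\Phi(\nabla u)\,dx.$$
For $y\ne0$, the quantity $|y|\tr\nabla^2\Phi(y)$ is at most $n$ and tends to $n-1$ as $\eta\to0$. Thus
$$\int\nabla\varphi\cdot\frac{\nabla u}{|\nabla u|}\,dx\le(n-1)\int\varphi\,h\,dx.$$
Choose $\varphi=(u^\kappa-\lambda)_+$ with $\lambda>0$. The finite integral $J:=\int_{\{u^\kappa>\lambda\}}u^{\kappa-1}|\nabla u|\,dx$ then satisfies
$$\kappa J\le\frac{n-1}{\tau-1}J+C(n).$$
Since $\kappa(\tau-1)>n-1$, we get $J\le C(n,\theta,s)$. Letting $\lambda\to0$ and using \eqref{grad}, we obtain $\int_{\Omega\setminus E}u^\kappa/\rho\,dx\le C$. On $E$ we have $u\le1-|x-x_0|\le\rho$, so also $\int_Eu^\kappa/\rho\,dx\le C$. The theorem follows from \eqref{lower}.
\end{proof}

\begin{cor}\label{c2.1}
If $0<\beta\le1$ and $\theta\ge n-1$, then $s_\beta(\theta)=\theta+1$.
\end{cor}

\begin{proof}
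Let $s<\theta+1$. By \eqref{qhbc}, $I_\Omega(\theta,s)\le CI_\Omega(\theta+\eta,s')$ whenever $\eta>0$ and $s'\ge s+\eta/\beta$. For small $\eta$ we can choose such an $s'$ in $(n,\theta+\eta+1)$.
\end{proof}

\subsection{A local estimate}

The next lemma is a localized form of the estimates of Smith and Stegenga \cite{ss91} and of Koskela and Rohde \cite{kr97}, to whom the order $\beta^{n-1}$ is due. The use of a Marcinkiewicz integral comes from this circle of ideas, and the duality argument is as in \cite{b88}.

\begin{lem}\label{l2.1}
There is $c_n\in(0,1/2]$ such that the following holds with $a_0:=c_n\beta^{n-1}$. Let $B$ be a ball of radius $\sigma$, let $E\subset B\cap\Omega$ be measurable, and let $A\ge0$. Suppose that each $x\in E$ can be joined in $\Omega$ to $\partial B(x,\sigma)$ by a curve of quasihyperbolic length at most $\frac1\beta\log^+\frac\sigma{\rho(x)}+A$. Then
$$\int_E\rho^{-a_0}\,dx\le C(n)\,e^{a_0\beta A}\sigma^{n-a_0}.$$
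\end{lem}

\begin{proof}
All constants in this proof depend only on $n$. Let $K:=2/\beta$ and
$$\phi(\lambda):=\min\{K\lambda^{n+1},K^{1-n}\lambda\}\ge K^{1-n}\lambda-K^{-n},$$
$$\mathcal M(x):=\int_{\Omega\cap2B}\phi\Big(\frac{\rho(z)}{|x-z|}\Big)\frac{dz}{\rho(z)^n}.$$
As a function of $x$, the integrand is radially decreasing about $z$, and its integral over $\rn$ is a constant independent of $K$ and $z$. Hence $\int g\mathcal M\le C\int_{2B}Mg$ for $g\ge0$, where $M$ is the Hardy--Littlewood maximal operator. For $j\ge2$ the norm of $M$ on $L^{j/(j-1)}$ is at most $Cj$, so duality gives $\|\mathcal M\|_{L^j}\le Cj\sigma^{n/j}$. Summing the exponential series, we obtain
\begin{equation}\label{exp}
\int_Be^{c\mathcal M}\,dx\le C\sigma^n.
\end{equation}

Let $x\in E$ with $\rho(x)<\sigma$. For $\rho(x)\le\tau\le\sigma$ let $m(\tau)$ be the maximum of $\rho$ on $\Omega\cap\partial B(x,\tau)$. Then $0<m(\tau)\le2\tau$, and this sphere contains a cap of area at least $c\,m(\tau)^{n-1}$ on which $m(\tau)/2\le\rho\le m(\tau)$. Therefore
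$$\mathcal M(x)\ge c\int_{\rho(x)}^\sigma\phi\Big(\frac{m(\tau)}\tau\Big)\frac{d\tau}{m(\tau)}\ge cK^{-n}\Big(K\log\frac\sigma{\rho(x)}-\int_{\rho(x)}^\sigma\frac{d\tau}{m(\tau)}\Big).$$
The last integral does not exceed the quasihyperbolic length of the given curve. Hence
$$\mathcal M(x)\ge c\beta^{n-1}\Big(\log\frac\sigma{\rho(x)}-\beta A\Big).$$
This inequality is trivial if $\rho(x)\ge\sigma$. Inserting it in \eqref{exp} proves the lemma.
\end{proof}

\section{Korn and Poincar\'e inequalities on quasihyperbolic domains}

In this section $0<\beta\le1$, and $a_0=c_n\beta^{n-1}$ is the number from Lemma \ref{l2.1}. The first theorem contains the conjecture of \cite{jk15}.

\begin{thm}\label{t3.1}
Let $1\le p\le q<\infty$, $\frac1p-\frac1q\le\frac1n$, $a>-a_0$ and $b\in\rr$. If
\begin{equation}\label{cond1}
\frac{2\beta}{1+\beta}\,\frac{n+a}q\ge\frac{n+b-p}p,
\end{equation}
then $(P)$ holds on every $\beta$-QHBC domain, and so does $(K)$ when $q=p>1$.

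Conversely, if $b>-1$ and \eqref{cond1} is violated, then both inequalities fail on some $\beta$-QHBC domain.
\end{thm}

For $q<p$ we put
$$\frac1r:=\frac1q-\frac1p,\qquad\theta_*:=\frac{r\delta}{2p}=\frac{q\delta}{2(p-q)},\qquad s_*:=n+\Big(2+\frac1\beta\Big)\theta_*-\frac{rN}q.$$

\begin{thm}\label{t3.2}
Let $1\le q<p<\infty$ and $a\ge0$. If $\delta\le0$, then $(P)$ and $(K)$ hold on every $\beta$-QHBC domain. If $\delta>0$, the following is true.

{\rm(i)} Both inequalities hold on each $\beta$-QHBC domain $\Omega$ for which $I_\Omega(\theta_*,s)<\infty$ with some $s>s_*$. In particular, they hold on all $\beta$-QHBC domains if $s_*<s_\beta(\theta_*)$.

{\rm(ii)} If $b>-1$ and $s_*>s_\beta(\theta_*)$, then both fail on some $\beta$-QHBC domain.

{\rm(iii)} If $\theta_*\ge n-1$ and
\begin{equation}\label{cond2}
\frac{n+a}q-\frac{1+\beta}{2\beta}\,\frac{n+b-p}p>(n-1)\Big(\frac1q-\frac1p\Big),
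\end{equation}
then both hold on every $\beta$-QHBC domain. If $b>-1$ and \eqref{cond2} is violated, then both fail on some $\beta$-QHBC domain, whatever the value of $\theta_*$.
\end{thm}

\begin{rem}\rm
Since $2/\alpha=1+1/\beta$, we have
\begin{equation}\label{ident}
\theta_*+1-s_*=r\Big(\frac Nq-\frac\delta{\alpha p}\Big)-(n-1).
\end{equation}
If $\partial\Omega$ has upper Minkowski dimension at most $\lambda$, then $I_\Omega(\theta,s)<\infty$ for $s<\theta+n-\lambda$, because $e^{-t}\le\rho$. So (i) contains the condition \eqref{hmv} of \cite{hmv15}.
\end{rem}

\begin{cor}\label{c3.1}
Let $1-\frac1n\le\beta<1$, $p>1$ and $1\le q\le p$. The inequality
$$\|D\bv\|_{L^q(\Omega)}\le C\left\{\|\epsilon(\bv)\|_{L^p(\Omega)}+\|\bv\|_{L^q(\Omega)}\right\}$$
holds on every $\beta$-QHBC domain if and only if
$$q<\frac{2\beta p}{2\beta+n(1-\beta)}.$$
\end{cor}

\subsection{Shadows and chains}

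Let $\Omega$ satisfy \eqref{qhbc}. Let $\cw$ be a decomposition of $\Omega$ into closed dyadic Whitney cubes, so that $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$, and let $Q_0\in\cw$ contain $x_0$. Each $Q\in\cw$ has quasihyperbolic diameter at most $1$, and the cubes $Q^*:=\frac98Q$ have bounded overlap. We abbreviate $t(Q):=t(x_Q)$, and likewise for other functions.

As in \cite{kot02,jk15}, fix a geodesic $\gamma_Q$ from $x_0$ to $x_Q$. Let $\cp(Q)$ be the set of cubes of $\cw$ that meet $\gamma_Q$, and let the shadow $S(P)$ be the union of all $Q$ with $P\in\cp(Q)$.

It is known that $\diam S(P)\le C\ell(P)^\alpha$; see \cite{jk13}. To reach the borderline we replace $\ell(P)^\alpha$ by the smaller quantity $R(P)$, where
\begin{equation}\label{R}
R:=e^{-\alpha\omega/2}=\rho^\alpha e^{-\alpha\psi/2}.
\end{equation}
From the definition and from \eqref{qhbc},
\begin{equation}\label{R2}
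t+\log\frac R\rho=\frac1\beta\log\frac1R,\qquad\rho\le CR.
\end{equation}

\begin{lem}\label{l3.1}
For each $P\in\cw$ we have $S(P)\subset B(x_P,CR(P))$ and $\rho\le CR(P)$ on $S(P)$. Moreover,
$$\int_{S(P)}\rho^a\,dx\le CR(P)^{n+a}\qquad\text{for }a\ge-a_0.$$
In particular, $\Omega=S(Q_0)$ is bounded and $\rho^{-a_0}$ is integrable on $\Omega$.
\end{lem}

\begin{proof}
Let $P\in\cp(Q)$ and $y\in\gamma_Q\cap P$. Then $R(y)\sim R(P)$. Put $\tau_0:=\log(R(y)/\rho(y))$. At the point of $\gamma_Q$ lying at quasihyperbolic distance $\tau$ beyond $y$, the estimates \eqref{basic}, \eqref{qhbc} and \eqref{R2} give
$$\rho\le\min\{\rho(y)e^\tau,\,Ce^{-\beta(t(y)+\tau)}\}\le CR(y)e^{-\beta|\tau-\tau_0|}.$$
Integrating in $\tau$, we see that the part of $\gamma_Q$ beyond $y$ has Euclidean length at most $CR(P)$. The first two assertions follow. It now suffices to prove the integral estimate for $a=-a_0$.

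Write $R=R(P)$. The points within distance $\ell(P)/2$ of $P$ contribute at most $C\ell(P)^{n-a_0}\le CR^{n-a_0}$. The rest of $S(P)$ is covered by the sets
$$E_\sigma:=\{x\in S(P):\ 2\sigma\le\dist(x,P)<4\sigma\},\qquad\sigma=2^{i-2}\ell(P)\le CR,\quad i\ge0.$$
Let $x\in E_\sigma$ lie in the cube $Q$ with $P\in\cp(Q)$, and take $y$ as above. Follow $\gamma_Q$ from $y$ to $x_Q$, and then the segment from $x_Q$ to $x$. This curve has quasihyperbolic length at most $t(x)-t(y)+2$. By \eqref{basic}, it uses length at least $\log(\sigma/\rho(y))$ before it first meets $\partial B(x,\sigma)$. By \eqref{qhbc} and \eqref{R2}, the remaining part has length at most
$$t(x)-t(y)-\log\frac\sigma{\rho(y)}+2\le\frac1\beta\log\frac\sigma{\rho(x)}+\Big(1+\frac1\beta\Big)\log\frac R\sigma+C.$$
Since $E_\sigma$ is covered by boundedly many balls of radius $\sigma$, Lemma \ref{l2.1} yields
$$\int_{E_\sigma}\rho^{-a_0}\,dx\le C\sigma^{n-a_0}(R/\sigma)^{(1+\beta)a_0}.$$
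As $(2+\beta)a_0<n$, the sum over $\sigma$ is at most $CR^{n-a_0}$.
\end{proof}

Both $(P)$ and $(K)$ will follow from the discrete Hardy inequality
$$\bigg(\sum_{Q\in\cw}\ell(Q)^N\Big(\sum_{P\in\cp(Q)}\ell(P)^{-\delta/p}G_P\Big)^q\bigg)^{1/q}\le C\Big(\sum_{P\in\cw}G_P^p\Big)^{1/p},\qquad G_P\ge0.\leqno(H)$$
Reductions of this kind are standard; compare \cite{hmv15,lo21}.

\begin{lem}\label{l3.2}
Let $a\ge-a_0$ and assume $(H)$. If $\frac1p-\frac1q\le\frac1n$, then $(P)$ holds. If $p>1$ and $q\le p$, then $(K)$ holds, and for each $\bv$ there is a skew-symmetric matrix $A$ with
$$\|D\bv-A\|_{L^q(\Omega,\rho^a)}\le C\|\epsilon(\bv)\|_{L^p(\Omega,\rho^{b-p})}.$$
\end{lem}

\begin{proof}
For $(P)$ let $F:=u$ and $G_Q:=\|\nabla u\|_{L^p(Q^*,\rho^b)}$. For $(K)$ let $F:=D\bv$ and $G_Q:=\|\epsilon(\bv)\|_{L^p(Q^*,\rho^{b-p})}$. The Sobolev--Poincar\'e inequality, respectively the Korn inequality, on the cube $Q^*$ provides a constant, respectively a skew-symmetric matrix, $c_Q$ such that
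$$\Big(\frac1{|Q^*|}\int_{Q^*}|F-c_Q|^q\,dx\Big)^{1/q}\le Cg_Q,\qquad g_Q:=\ell(Q)^{-\delta/p}G_Q.$$
If $P,P'\in\cw$ touch, then $|P^*\cap P'^*|\sim|P|\sim|P'|$, so $|c_P-c_{P'}|\le C(g_P+g_{P'})$. The family $\cp(Q)$ contains a chain of distinct touching cubes from $Q_0$ to $Q$. Hence
$$\int_Q|F-c_{Q_0}|^q\rho^a\,dx\le C\ell(Q)^N\Big(\sum_{P\in\cp(Q)}g_P\Big)^q,$$
and $(H)$ gives $\|F-c_{Q_0}\|_{L^q(\Omega,\rho^a)}\le C\|G\|_{\ell^p}$.

Since $\rho^a$ is integrable, $c_{Q_0}$ may be replaced by $u_{\Omega,a}$, which proves $(P)$. For $(K)$, take $\varphi\in C_0^\infty(Q_0)$ with $\int\varphi=1$ and note that $c_{Q_0}=\int(c_{Q_0}-D\bv)\varphi-\int\bv\otimes\nabla\varphi$.
\end{proof}

For integers $i,j\ge0$ let
$$\cw_{ij}:=\{P\in\cw:\ i\le\psi(P)<i+1,\ j\le\omega(P)<j+1\}.$$
Since $t=(\psi+\omega)/2$, the cubes of $\cp(Q)\cap\cw_{ij}$ all meet one subarc of $\gamma_Q$ of bounded quasihyperbolic length. Together with the monotonicity of $\omega$, this shows that
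\begin{equation}\label{count}
\#(\cp(Q)\cap\cw_{ij})\le C,\qquad \cp(Q)\cap\cw_{ij}=\emptyset\ \text{ for }j>\omega(Q)+C.
\end{equation}

\subsection{The case $q\ge p$}

\begin{proof}[Proof of Theorem \ref{t3.1}]
We verify $(H)$. By \eqref{cond1}, the boundedness of $\rho$, and \eqref{R},
$$\ell(P)^{-\delta/p}\le C\ell(P)^{-\alpha N/q}\le CR(P)^{-N/q}e^{-\alpha N\psi(P)/(2q)}.$$
Let $\eta:=(a+a_0)/q>0$, so that $N-\eta q=n-a_0$. By \eqref{count} and \eqref{R2},
$$\sum_{P\in\cp(Q)}R(P)^{-\eta}e^{-\alpha N\psi(P)/(2q)}\le C\sum_{i\ge0}e^{-\alpha Ni/(2q)}\sum_{j\le\omega(Q)+C}e^{\alpha\eta j/2}\le CR(Q)^{-\eta}\le C\ell(Q)^{-\eta}.$$
Consequently
\begin{align*}
\Big(\sum_{P\in\cp(Q)}\ell(P)^{-\delta/p}G_P\Big)^q&\le C\ell(Q)^{-\eta q}\max_{P\in\cp(Q)}R(P)^{a_0-n}G_P^q\\
&\le C\ell(Q)^{-\eta q}\sum_{P\in\cp(Q)}R(P)^{a_0-n}G_P^q.
\end{align*}
We multiply by $\ell(Q)^N$, sum over $Q$ and change the order of summation. By Lemma \ref{l3.1}, the result is at most
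$$C\sum_{P\in\cw}G_P^q\,R(P)^{a_0-n}\int_{S(P)}\rho^{-a_0}\,dx\le C\sum_{P\in\cw}G_P^q\le C\|G\|_{\ell^p}^q.$$
Thus $(H)$ holds, and Lemma \ref{l3.2} applies. The converse is shown in Example 4.1.
\end{proof}

\subsection{The case $q<p$}

\begin{proof}[Proof of Theorem \ref{t3.2}]
If $\delta\le0$, then $(H)$ holds with $p$ in place of $q$ by the preceding proof. Since $\sum_Q\ell(Q)^N<\infty$, H\"older's inequality gives $(H)$ for $q<p$, and Lemma \ref{l3.2} applies.

Now let $\delta>0$ and $I_\Omega(\theta_*,s)<\infty$ with $s>s_*$. Write $d\mu=\rho^a\,dx$. Let $\Sigma_{ij}$ be the left side of $(H)$ with the inner sum restricted to $P\in\cw_{ij}$. By Minkowski's inequality it is enough to show that $\sum_{i,j}\Sigma_{ij}\le C\|G\|_{\ell^p}$. As $\rho$ is bounded, only pairs with $i\le j+C$ occur.

Fix such a pair and put $R:=e^{-\alpha j/2}$. For $P\in\cw_{ij}$ we have $R(P)\sim R$ and
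$$\ell(P)\sim\ell:=e^{(i-j)/2}=e^{i/2}R^{1/\alpha}.$$
Choose a maximal subfamily of $\cw_{ij}$ whose centers are $R$-separated, and let $M$ be its cardinality.

By Lemma \ref{l3.1} and $a\ge0$, the union of the shadows of the cubes in $\cw_{ij}$ has $\mu$-measure at most $CMR^N$, and each single shadow has $\mu$-measure at most $CR^N$. By \eqref{count}, these shadows have bounded overlap. Hence
$$\sum_{P\in\cw_{ij}}\mu(S(P))^{r/q}\le CMR^{rN/q}.$$
Again by \eqref{count}, $\Sigma_{ij}^q\le C\ell^{-\delta q/p}\sum_{P\in\cw_{ij}}G_P^q\,\mu(S(P))$. H\"older's inequality with exponents $p/q$ and $r/q$ now gives
\begin{equation}\label{sij}
\Sigma_{ij}^r\le C\ell^{-2\theta_*}MR^{rN/q}\|G\|_{\ell^p}^r=CMe^{-\theta_*i}R^{rN/q-2\theta_*/\alpha}\|G\|_{\ell^p}^r.
\end{equation}

It remains to estimate $M$. For each of the $M$ chosen cubes $P$, let $y$ be a point where $\rho$ is largest on the final subarc of $\gamma_P$ of Euclidean length $R/4$. If $\gamma_P$ is shorter than $R/4$, let $y=x_0$. Since $\gamma_P$ has quasihyperbolic length $t(P)\le C(1+j)$, and $\psi$ is monotone along it,
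$$|y-x_P|\le\frac R4,\qquad\frac{cR}{1+j}\le\rho(y)\le CR,\qquad\psi(y)\le i+1.$$
For small $c$ the $M$ balls $B(y,c\rho(y))$ are disjoint. Integrating $e^{-\theta_*t}\rho^{-s}=e^{-\theta_*\psi}\rho^{\theta_*-s}$ over them, we find
$$Me^{-\theta_*i}R^{n+\theta_*-s}\le C(1+j)^CI_\Omega(\theta_*,s).$$
Since $1+2/\alpha=2+1/\beta$, \eqref{sij} becomes
$$\Sigma_{ij}^r\le C(1+j)^Ce^{-\alpha(s-s_*)j/2}\|G\|_{\ell^p}^r.$$
Taking $r$-th roots and summing over $i\le j+C$ proves $(H)$, and hence (i).

By \eqref{ident}, condition \eqref{cond2} means that $s_*<\theta_*+1$. So the positive part of (iii) follows from (i) and Corollary \ref{c2.1}. The negative part of (iii) is shown in Example 4.1, and (ii) in Example 4.2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3.1}]
Here $a=0$, $b=p$ and $N=\delta=n$. The case $q=p$ is excluded by Theorem \ref{t3.1}. For $q<p$, the stated bound on $q$ is \eqref{cond2}. By Theorem \ref{t3.2}(iii), it is necessary, and it is sufficient when $\theta_*\ge n-1$.

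Let $\theta_*<n-1$. A computation gives $s_*=\theta_*/\beta$. The function $s_\beta$ is concave, $s_\beta(0)\ge a_0>0$ by Lemma \ref{l3.1}, and $s_\beta(n-1)=n$. Hence $s_\beta(\theta_*)>\frac n{n-1}\theta_*\ge s_*$, and Theorem \ref{t3.2}(i) applies.
\end{proof}

\section{Examples}

Our examples are variants of the rooms-and-corridors domains of \cite{kot02,jk15}. The rooms are rounded, so that every $\beta$ is admissible, and each has a small flat floor that can bend like a plate.

Write $x=(x',x_n)$ and $\Delta(\lambda):=\{(x',0):|x'|\le\lambda\}$. For $0<w\le R/2$ let
$$U:=\{x:\ \dist(x,\Delta(3w)+Re_n)<R\}.$$
This convex set has {\it center} $Re_n$, {\it core} $\Delta(3w)+Re_n$, {\it floor} $\Delta(3w)$ and {\it door} $\{(x',0):|x'|<w\}$. Its {\it wall} is $\partial U$ minus the door. An {\it $(R,w)$-room} of a domain is a congruent copy of $U$ that lies in the domain together with its door, and whose wall lies in the boundary.

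\begin{lem}\label{l4.1}
Let $a,b>-1$. Let $\Omega$ be a bounded domain on which $\rho^a$ is integrable and $(P)$ or $(K)$ holds. Then there are $R_0,C>0$ such that
$$\big\|(R_m^{N/q}w_m^{-\delta/p})_m\big\|_{\ell^r}\le C$$
for every finite family of disjoint $(R_m,w_m)$-rooms of $\Omega$ with $R_m\le R_0$. Here $r=\infty$ if $q\ge p$.
\end{lem}

\begin{proof}
Consider one room, in standard position. Let $\chi(x')$ be a smooth cutoff equal to $1$ for $|x'|\le2w$ and supported in $|x'|<3w$. Let $\zeta(x_n)$ equal $1$ for $x_n\le w/2$ and $0$ for $x_n\ge w$. Both are fixed profiles rescaled by $w$. With $f(x'):=x_1\chi(x')$, define in $U$
$$u:=1-\chi\zeta,\qquad\bv:=(-x_n,0,\dots,0,x_1)-\zeta(x_n)\,(-x_n\nabla f(x'),f(x')).$$
Both vanish near the door, so their extensions by zero are smooth in $\Omega$.

Outside the box $Z:=\{|x'|<3w,\ 0<x_n<w\}$ we have $\nabla u=0$ and $\epsilon(\bv)=0$. In $Z$ we have $x_n\le\rho\le5w$ and $|\nabla u|\le C/w$. The symmetric gradient of the Kirchhoff--Love displacement $(-x_n\nabla f,f)$ consists of the single block $-x_n\nabla^2f$. Hence $|\epsilon(\bv)|\le Cx_n/w\le C\rho/w$ in $Z$. As $b>-1$,
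$$\|\nabla u\|_{L^p(\Omega,\rho^b)}^p+\|\epsilon(\bv)\|_{L^p(\Omega,\rho^{b-p})}^p\le Cw^{-p}\int_Z\rho^b\,dx\le Cw^\delta.$$
On $B(Re_n,R/2)$ we have $u=1$ and $|D\bv|\ge1$. Also $|\bv|\le CR$ and $\int_U\rho^a\,dx\le CR^N$. Therefore
$$\|u\|_{L^q(\Omega,\rho^a)}^q\ge cR^N,\qquad\|D\bv\|_{L^q(\Omega,\rho^a)}^q\ge cR^N,\qquad\|\bv\|_{L^q(\Omega,\rho^a)}^q\le CR^{N+q}.$$

Now test with $\sum\lambda_mu_m$ or $\sum\lambda_m\bv_m$, where $u_m,\bv_m$ belong to the $m$-th room. If $R_0$ is small, the last term of $(K)$ is absorbed by the left side. Also $\sum\lambda_mu_m$ then vanishes on a fixed cube, so its norm is controlled by the left side of $(P)$. In either case
$$\Big(\sum|\lambda_m|^qR_m^N\Big)^{1/q}\le C\Big(\sum|\lambda_m|^pw_m^\delta\Big)^{1/p},$$
and the lemma follows by optimizing over $(\lambda_m)$.
\end{proof}

To estimate distances we use a simple observation. If $|\nu|=1$ and $\rho(x+\tau\nu)\ge\tau$ for $0\le\tau\le L$, then $\rho(x+\tau\nu)\ge\max\{\tau,\rho(x)/2\}$, and so
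\begin{equation}\label{ray}
k(x,x+L\nu)\le\log^+\frac L{\rho(x)}+2.
\end{equation}
This applies to the segment from a point of a room, or of its door, to the nearest point of the core. In our examples the midpoint $o$ of the door satisfies $\rho(o)=w$. Hence
\begin{equation}\label{room}
k(x,o)\le\log\frac R{\rho(x)}+\log\frac Rw+C\qquad\text{for }x\in U.
\end{equation}
Let $\Omega_0:=\{x:\dist(x,\Delta(1)-e_n)<1\}$, whose top face is $\Delta(1)$. In the same way, in any domain $\Omega\supset\Omega_0$,
\begin{equation}\label{base}
k(x,-e_n)\le\log^+\frac1{\rho(x)}+3\qquad\text{for }x\in\overline{\Omega_0}\cap\Omega.
\end{equation}

\medskip
\noindent{\bf Example 4.1. Necessity of \eqref{cond1} and \eqref{cond2}.}
Let $b>-1$, and first let $\beta<1$. We place generations of rooms with pairwise disjoint closures on top of $\Omega_0$. The $i$-th generation consists of translates of the standard $(R_i,w_i)$-room by vectors in $\Delta(1/2)$, where $w_i:=R_i^{1/\alpha}$. As $\alpha<1$, we may take $R_i$ so small that $w_i/R_i\le c2^{-i}$ with a small $c=c(n)$.

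Each generation will have at most $CR_i^{1-n}$ rooms, so all floors together cover at most half of $\Delta(1/2)$. The closures of the rooms of the first $i-1$ generations form a compact set that meets $\{x_n=0\}$ only in the floors. Hence, if $R_i$ is small enough, the points of $\Delta(1/2)$ at distance more than $4R_i$ from this set fill a quarter of $\Delta(1/2)$. Among them we choose at least $cR_i^{1-n}$ points that are $8R_i$-separated, and we use them as translation vectors. The closures are disjoint, since $\overline U\subset B(0,3R)$.

Let $\Omega$ be the union of $\Omega_0$, the rooms and their doors. For $x$ in an $(R,w)$-room, \eqref{room} and \eqref{base} give
$$k(x,-e_n)\le\log\frac R{\rho(x)}+\log\frac R{w^2}+C=\log\frac R{\rho(x)}+\frac1\beta\log\frac1R+C\le\frac1\beta\log\frac1{\rho(x)}+C,$$
because $\rho(x)\le CR$. The other points are covered by \eqref{base}. So $\Omega$ is a $\beta$-QHBC domain.

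Suppose that $(P)$ or $(K)$ holds on $\Omega$. By Lemma \ref{l4.1}, the numbers $R^{N/q-\delta/(\alpha p)}$, one for each room, form a sequence in $\ell^r$. For $q\ge p$ this forces \eqref{cond1}. For $q<p$ it forces \eqref{cond2}, since the sum of $R^{n-1}$ over all rooms diverges.

If $\beta=1$, let $\Omega$ be the unit ball. For a Whitney cube $Q$, let $u_Q$ be a standard bump function supported in $Q$ and equal to $1$ on $\frac12Q$. Let $\bv_Q:=u_Q\,A(x-x_Q)$ with a fixed skew-symmetric $A\ne0$. These functions satisfy the norm estimates in the proof of Lemma \ref{l4.1} with $R=w=\ell(Q)$. Since $\sum_Q\ell(Q)^{n-1}=\infty$, we conclude as before.

\medskip
\noindent{\bf Example 4.2. Proof of Theorem \ref{t3.2}(ii).}
Let $s_\beta(\theta_*)<s<s_*$, and take a $\beta$-QHBC domain $\Omega$ with $x_0=0$, $\rho(0)=1$ and $I_\Omega(\theta_*,s)=\infty$. Fix $\eta\in(0,1)$ with $(n+1)\eta<s_*-s$. The idea of inserting rooms into Whitney cubes is taken from \cite{hmv15}. We use only a sparse set of cubes, so that $\beta$ does not change. No constant below depends on $\ell$.

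{\it Step 1: inserting rooms.} The series $\sum_Qe^{-\theta_*t(Q)}\ell(Q)^{n-s}$ diverges, and $t(Q)\le\frac1\beta\log\frac1{\ell(Q)}+C$. Hence there are arbitrarily small $\ell$, and numbers $T\le\frac1\beta\log\frac1\ell+C$, such that at least $e^{\theta_*T}\ell^{s-n+\eta}$ Whitney cubes of side $\ell$ satisfy $T-1\le t(Q)\le T$. Among their centers we can choose $\ell^{1-\eta}$-separated points $y_1,\dots,y_M$ with
$$M\ge ce^{\theta_*T}\ell^{s-n+(n+1)\eta},$$
which, after a rotation of $\Omega$, all lie in $\{x_n\ge1/(2\sqrt n)\}$.

Put $R:=\ell/20$ and $w:=c\,\ell^{1+1/(2\beta)}e^{T/2}$, with $c$ so small that $w\le R/2$. Let $G$ be obtained from $\Omega$ by removing the walls of $(R,w)$-rooms centered at the points $y_m$. These rooms lie in the balls $B(y_m,\ell/8)$. We have
\begin{equation}\label{blow}
M\big(R^{N/q}w^{-\delta/p}\big)^r=cM\ell^{n-s_*}e^{-\theta_*T}\ge c\,\ell^{s-s_*+(n+1)\eta},
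\end{equation}
which tends to infinity as $\ell\to0$.

{\it Step 2: the boundary condition for $G$.} Let $\rho_G$ be the distance to $\partial G$. We claim that, for small $\ell$,
\begin{equation}\label{G}
k_G(x,0)\le\frac1\beta\log\frac1{\rho_G(x)}+C\qquad\text{for }x\in G.
\end{equation}
Let $B_m:=B(y_m,\ell/4)$ and $A_m:=\{z\in\Omega:|z-y_m|\le2\rho(z)\}$. Since $\ell\le\rho(y_m)\le C\ell$, the triangle inequality shows that
$$\rho\ge\frac\ell3\ \text{ on }A_m,\qquad\rho_G=\rho\ \text{ off }\bigcup A_m,\qquad\frac\rho{\rho_G}\le1+\frac{C\ell}\rho\ \text{ off }\bigcup B_m.$$
Let $\gamma$ be a geodesic of $\Omega$, parametrized by $t$, from $0$ to a point $x\notin\bigcup B_m$. We bound the integral of $\ell/\rho$ over $\gamma\cap\bigcup A_m$ with respect to $dt$.

On $\bigcup A_m$ we have $t\le C\log\frac1\ell$ by \eqref{qhbc}. So the part where $\rho\ge\ell^{1-\eta/2}$ contributes at most $C$. The sets $A_m\cap\{\rho<\ell^{1-\eta/2}\}$ contain $B_m$, and by \eqref{basic} their mutual quasihyperbolic distances are at least $\frac\eta4\log\frac1\ell$. Hence $\gamma$ meets at most $C/\eta$ of them. Finally, a given $A_m$ meets boundedly many Whitney cubes of each size, and $\gamma$ spends time at most $1$ in each cube. Summing a geometric series gives $\int_{\gamma\cap A_m}(\ell/\rho)\,dt\le C$.

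The whole integral is therefore bounded, and $\gamma$ meets boundedly many $B_m$. For each of these in turn, replace the part of $\gamma$ between its first entry and last exit by a shortest arc on $\partial B_m$. We obtain $k_G(x,0)\le t(x)+C$. As $\rho_G\le\rho$, this proves \eqref{G} off $\bigcup B_m$. It also shows that $k_G(\cdot,0)\le T+C$ on $\partial B_m$.

Next let $x\in G\cap B_m$ lie outside the room. Moving away from the convex room along a normal until we reach $\partial B_m$, we get from \eqref{ray} that
$$k_G(x,0)\le T+\log\frac\ell{\rho_G(x)}+C.$$
This holds in particular at the midpoint of the door. With \eqref{room}, it follows that for all $x\in G\cap B_m$,
$$k_G(x,0)\le T+2\log\frac\ell w+\log\frac\ell{\rho_G(x)}+C\le\frac1\beta\log\frac1\ell+\log\frac\ell{\rho_G(x)}+C.$$
Since $\rho_G\le\ell$ there, \eqref{G} follows.

{\it Step 3: gluing.} Let $\Omega\subset B(0,L)$. Choose pairwise disjoint balls $B(z_i,L\lambda_i)$ with $z_i\in\Delta(1/2)$ and $0<\lambda_i\le1$. By \eqref{blow}, for each $i$ there is a domain $G_i$ as above such that the rooms of $z_i+\lambda_iG_i$ have size at most $1/i$ and the norm in Lemma \ref{l4.1} for these rooms is at least $i$. We may assume that $B(0,1/2)\subset G_i$. Put
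$$\widetilde\Omega:=\Omega_0\cup\bigcup_i(z_i+\lambda_iG_i).$$
The closures of the rooms lie in $\{x_n>0\}$, so they are rooms of $\widetilde\Omega$.

Let $x\in\widetilde\Omega$ and $\sigma:=\dist(x,\partial\widetilde\Omega)$. If $B(x,\sigma/2)$ meets $\Omega_0$, then \eqref{base} gives $k_{\widetilde\Omega}(x,-e_n)\le\log^+\frac1\sigma+C$. Otherwise this ball lies in a single set $z_i+\lambda_iG_i$. Then \eqref{G}, and \eqref{base} at the point $z_i$, give
$$k_{\widetilde\Omega}(x,-e_n)\le\frac1\beta\log\frac{\lambda_i}\sigma+\log\frac1{\lambda_i}+C\le\frac1\beta\log\frac1\sigma+C.$$
Thus $\widetilde\Omega$ is a $\beta$-QHBC domain. By Lemma \ref{l4.1}, neither $(P)$ nor $(K)$ holds on it.

\begin{rem}\label{r4.1}\rm
If $n=2$ and $b\le-1$, then $\delta\le0$, and the positive parts of Theorems \ref{t3.1} and \ref{t3.2} apply. So the assumption $b>-1$ costs nothing in the plane.

In higher dimensions it cannot simply be dropped. Let $\Omega$ be any bounded domain, $b\le-p$ and $\nabla u\in L^p(\Omega,\rho^b)$. With $\chi_j:=\min\{1,(j\rho-1)_+\}$, the curl of $\chi_j\nabla u$ is bounded by $C\rho^{-1}|\nabla u|\chi_{\{\rho\le2/j\}}$, which tends to $0$ in $L^p$. Hence the extension of $\nabla u$ by zero is a gradient in $\rn$. The Sobolev--Poincar\'e inequality on a large ball then gives $(P)$ for $a\ge0$ and $\frac1p-\frac1q\le\frac1n$. Yet \eqref{cond1} fails if $b=-p$, $n>2p$ and $\beta$ is small. We have not determined the optimal range when $-p<b\le-1$ and $\delta>0$.
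\end{rem}

\end{document}
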